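\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{remark}
\newtheorem{Rq}[theo]{Remark}

\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}

\title{Restricted invertibility by maximizing a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a half-page proof of Youssef's weighted form of the
Spielman-Srivastava restricted invertibility theorem, with the same
constants. The columns are chosen all at once, by maximizing the
determinant of a shifted and rescaled Gram matrix. Comparing this
choice with those having one column less or one column more shows
that it is large. The argument also gives an additional term in the
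proportional Dvoretzky-Rogers factorization, and a short proof of the
Kashin-Tzafriri theorem with constant one.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a real $n\times m$ matrix. For $\sigma\subset\{1,\ldots,m\}$,
let $U_\sigma$ be the matrix formed by the columns $Ue_j$,
$j\in\sigma$. In the restricted invertibility problem one looks for a
large set $\sigma$ for which
$$
s_{\min}(U_\sigma)=\min_{\Vert x\Vert_2=1}\Vert U_\sigma x\Vert_2
$$
is also large. Throughout, $\Vert\cdot\Vert_2$ is the Euclidean norm,
$\Vert\cdot\Vert$ the associated operator norm and
$\Vert\cdot\Vert_{\HS}$ the Hilbert-Schmidt norm.

Bourgain and Tzafriri \cite{BT} showed that a square matrix with unit
columns has at least $cn/\Vert U\Vert^2$ columns on which
$s_{\min}\geqslant c$, for an absolute constant $c>0$. Vershynin
\cite{V} treated rectangular matrices and reached any proportion less
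than one of the stable rank $\Vert U\Vert_{\HS}^2/\Vert U\Vert^2$.
Using the barrier method of \cite{BSS}, Spielman and Srivastava
\cite{SS} then obtained explicit constants:

\begin{theoA}[Spielman-Srivastava]
If $U\neq0$ and $\varepsilon\in(0,1)$, then some $\sigma$ satisfies
$$
\vert\sigma\vert\geqslant
\left\lfloor(1-\varepsilon)^2\frac{\Vert U\Vert_{\HS}^2}{\Vert U\Vert^2}\right\rfloor
\quad\text{and}\quad
s_{\min}(U_\sigma)\geqslant\varepsilon\frac{\Vert U\Vert_{\HS}}{\sqrt m}.
$$
\end{theoA}

Youssef \cite{Y} extended this to weighted columns. For a diagonal
matrix $D$ with entries $\alpha_1,\ldots,\alpha_m$, put
$\Gamma_D=\{j:\alpha_j\neq0\}$. For $\sigma\subset\Gamma_D$, let
$U_\sigma D_\sigma^{-1}$ be the matrix with columns $Ue_j/\alpha_j$,
$j\in\sigma$. The purpose of this note is to give a simple proof of
the following statement. It is \cite[Theorem 1.1]{Y}, except that the
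bound on $\vert\sigma\vert$ is not rounded down.

\begin{theo}\label{main}
Let $U$ be a nonzero $n\times m$ matrix, let $D$ be an $m\times m$
diagonal matrix with $\Ker(D)\subset\Ker(U)$, and let
$\varepsilon\in(0,1)$. There is a set $\sigma\subset\Gamma_D$ such that
$$
\vert\sigma\vert\geqslant(1-\varepsilon)^2\frac{\Vert U\Vert_{\HS}^2}{\Vert U\Vert^2}
\quad\text{and}\quad
s_{\min}\left(U_\sigma D_\sigma^{-1}\right)>
\varepsilon\frac{\Vert U\Vert_{\HS}}{\Vert D\Vert_{\HS}}.
$$
\end{theo}

Two methods were known to give these constants. The barrier method
\cite{SS,Y} adds one column at a time. It carries two invariants
through an induction with a moving barrier, and each step needs an
estimate of a squared resolvent, split between the kernel and the
range of the current matrix. The method of interlacing polynomials,
used by Marcus, Spielman and Srivastava \cite{MSS}, by Ravichandran
\cite{R} and, with weights, by Xie \cite{X}, needs an interlacing
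theorem, a formula for an expected characteristic polynomial and a
bound on its roots. In return it replaces the stable rank by its larger
Schatten $4$-norm analogue, which we do not attempt here. Xie's result
also already avoids the loss from rounding.

The proof below has no induction, no polynomials and no preliminary
lemma. It uses Cramer's rule and the Schur complement, once each.

Choosing columns of maximal volume is a classical idea, which goes
back to Auerbach's lemma and is common in numerical linear algebra
\cite{GE,GT}. The closest precedent is due to Naor and Youssef
\cite[Lemma 10]{NY}, who use it to find columns each of which is far
from the span of the others. To bound $s_{\min}$ they then make a second
selection, based on the Sauer-Shelah lemma and on factorization
theorems, and lose an absolute constant. Here the Gram matrix is
shifted \emph{before} its determinant is maximized, and the number of
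columns is left free, so that no second selection is needed. The shift
is the lower barrier of \cite{BSS,SS}; see Remark~\ref{barrier}.
Extremal determinants were also used recently, with continuous weights,
by Friedland \cite{F} for sparsification and by Friedland, Naor and
Youssef \cite{FNY} for the Banach-Mazur distance to the cube. We have
not found the present argument in the literature.

Section 2 contains the proof of Theorem~\ref{main}, followed by some
remarks. Section 3 applies it to the proportional Dvoretzky-Rogers
factorization. In Section 4 the same choice of columns, with the shift
reversed, gives the theorem of Kashin and Tzafriri.

\section{Proof of Theorem \ref{main}}

Recall two facts about a positive definite matrix $H$. By Cramer's
rule, removing its $i$-th row and column multiplies its determinant by
$(H^{-1})_{ii}$. By block elimination, the bordered matrix
$\left(\begin{smallmatrix}H&w\\ w^t&c\end{smallmatrix}\right)$ has
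determinant $s\det H$, where $s=c-w^tH^{-1}w$ is the Schur complement,
and it is positive definite if $s>0$. The empty matrix counts as
positive definite, with determinant $1$.

\begin{proof}
Put $v_j=Ue_j/\alpha_j$ for $j\in\Gamma_D$, and
$$
r=\frac{\Vert U\Vert_{\HS}^2}{\Vert D\Vert_{\HS}^2},\qquad
b=\varepsilon^2r,\qquad \tau=\varepsilon(1-\varepsilon)r.
$$
Call a matrix $V=(v_{j_1},\ldots,v_{j_k})$, $k\geqslant0$,
\emph{admissible} if $H=V^tV-bI$ is positive definite. This means that
$s_{\min}(V)>\sqrt b$, and it forces the indices to be distinct. We can
therefore choose an admissible $V$, with any number $k$ of columns,
which maximizes
$$
\det(H/\tau).
$$
It remains to bound $k$ from below. Let $M=VH^{-1}V^t$, a positive
semidefinite $n\times n$ matrix (equal to $0$ if $k=0$).

Deleting the $i$-th column keeps $V$ admissible and multiplies
$\det(H/\tau)$ by $\tau(H^{-1})_{ii}$. Hence
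$(H^{-1})_{ii}\leqslant1/\tau$ for all $i$, and since $V^tV=H+bI$,
\begin{equation}\label{delete}
\Tr M=k+b\Tr H^{-1}\leqslant k\left(1+\frac b\tau\right)=\frac{k}{1-\varepsilon}.
\end{equation}

Appending any column $v_j$, $j\in\Gamma_D$, borders $H$ with Schur
complement $s_j=\Vert v_j\Vert_2^2-b-v_j^tMv_j$. If $s_j>\tau$, the new
matrix would be admissible and $\det(H/\tau)$ would be multiplied by
$s_j/\tau>1$. Hence
\begin{equation}\label{append}
\Vert v_j\Vert_2^2-v_j^tMv_j\leqslant b+\tau=\varepsilon r
\qquad\text{for all }j\in\Gamma_D.
\end{equation}

Multiply (\ref{append}) by $\alpha_j^2$ and sum over $j$. As $Ue_j=0$
for $j\notin\Gamma_D$, this gives
$\Vert U\Vert_{\HS}^2-\Tr(U^tMU)\leqslant\varepsilon\Vert U\Vert_{\HS}^2$.
Together with (\ref{delete}),
$$
(1-\varepsilon)\Vert U\Vert_{\HS}^2\leqslant\Tr(U^tMU)
\leqslant\Vert U\Vert^2\Tr M\leqslant\frac{k\Vert U\Vert^2}{1-\varepsilon}.
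$$
Thus $\sigma=\{j_1,\ldots,j_k\}$ has the required size.
\end{proof}

\begin{Rq}\label{sup}
The same set satisfies a stronger inequality. For $x\in\mathbb{R}^k$,
the Cauchy-Schwarz inequality gives
$x_i^2\leqslant(H^{-1})_{ii}\,x^tHx\leqslant x^tHx/\tau$. Since
$x^tHx=\Vert Vx\Vert_2^2-b\Vert x\Vert_2^2$, we obtain
\begin{equation}\label{mixed}
\left\Vert U_\sigma D_\sigma^{-1}x\right\Vert_2^2\geqslant
\frac{\Vert U\Vert_{\HS}^2}{\Vert D\Vert_{\HS}^2}
\left(\varepsilon^2\Vert x\Vert_2^2+\varepsilon(1-\varepsilon)\Vert x\Vert_\infty^2\right).
\end{equation}
\end{Rq}

\begin{Rq}\label{barrier}
One checks that $(VV^t-bI)^{-1}=(M-I)/b$. The condition $s_j>0$ is
therefore the condition $v_j^t(VV^t-bI)^{-1}v_j<-1$ of \cite{SS,Y}, and
$\Tr H^{-1}$ is a lower barrier potential in the sense of \cite{BSS}.
In those papers a bound on the potential has to be maintained along an
iteration. In (\ref{delete}) it is a consequence of maximality.
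\end{Rq}

\begin{Rq}
Only local maximality was used, so the proof gives a deterministic
algorithm, by the usual device of a tolerance (compare \cite{GE}). Let
$\theta=1/(2n)$. Start from the empty matrix, and delete or append a
column as long as this can be done admissibly while multiplying
$\det(H/\tau)$ by more than $1+\theta$. By Hadamard's inequality,
$\det(H/\tau)\leqslant\rho^n$ with
$\rho=\max_j\Vert v_j\Vert_2^2/\tau\geqslant r/\tau>1$. So there are
$O(n^2\log\rho)$ moves. At the end
$(H^{-1})_{ii}\leqslant(1+\theta)/\tau$ and
$s_j\leqslant(1+\theta)\tau$, and the computation above becomes
$$
(1-\varepsilon)(1-\theta\varepsilon)\Vert U\Vert_{\HS}^2
\leqslant\Vert U\Vert^2\Tr M
\leqslant\frac{1+\theta\varepsilon}{1-\varepsilon}\,k\Vert U\Vert^2.
$$
Write $K=(1-\varepsilon)^2\Vert U\Vert_{\HS}^2/\Vert U\Vert^2$. As
$K<n$, we get $k\geqslant(1-2\theta)K>K-1$. The algorithm thus finds at
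least $\lfloor K\rfloor$ columns, the number stated in \cite{Y}.
\end{Rq}

\section{Proportional Dvoretzky-Rogers factorization}

Bourgain and Szarek \cite{BS} proved that the identity
$\ell_1^k\to\ell_2^k$ factors with bounded norms through any
$n$-dimensional normed space, for $k$ proportional to $n$. Giannopoulos
\cite{G} obtained the bound $c/\varepsilon$ when
$k\approx(1-\varepsilon)n$, and Youssef \cite[Theorem 3.1]{Y} derived
this, with explicit constants, from Theorem~\ref{main}. Repeating his
deduction with (\ref{mixed}) adds a second term to the lower bound.

\begin{theo}\label{DR}
Let $X$ be an $n$-dimensional normed space and $\varepsilon\in(0,1)$.
There are $k\geqslant(1-\varepsilon)^2n$ unit vectors
$x_1,\ldots,x_k\in X$ such that, for all $a\in\mathbb{R}^k$,
$$
\left(\varepsilon^2\Vert a\Vert_2^2+\varepsilon(1-\varepsilon)\Vert a\Vert_\infty^2\right)^{1/2}
\leqslant\Big\Vert\sum_{j\leqslant k}a_jx_j\Big\Vert_X\leqslant\Vert a\Vert_1.
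$$
\end{theo}

\begin{proof}
By John's theorem \cite{J}, we can identify $X$ with $\mathbb{R}^n$ so
that $\Vert\cdot\Vert_2\leqslant\Vert\cdot\Vert_X$ and
$I=\sum_{j\leqslant m}c_jx_jx_j^t$, where $c_j>0$ and
$\Vert x_j\Vert_2=\Vert x_j\Vert_X=1$. Let $U$ have columns
$\sqrt{c_j}\,x_j$, and let $\alpha_j=\sqrt{c_j}$. Then
$\Vert U\Vert=1$ and $\Vert U\Vert_{\HS}^2=\Vert D\Vert_{\HS}^2=n$.
For the set $\sigma$ of Section 2, the columns of
$U_\sigma D_\sigma^{-1}$ are the $x_j$, $j\in\sigma$. The lower bound
follows from (\ref{mixed}), and the upper bound from the triangle
inequality.
\end{proof}

In particular, each $x_j$ lies at distance at least $\sqrt\varepsilon$
from the span of the others, whereas the first term alone gives
$\varepsilon$.

\section{Coordinate restrictions of small norm}

The companion problem is to find many columns on which the norm of $U$
is small. It was solved by Kashin and Tzafriri \cite{KT}; see also
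\cite{V}.

\begin{theoB}[Kashin-Tzafriri]
There is an absolute constant $c$ such that, for every $n\times m$
matrix $U$ and every $\lambda\in[1/m,1/4]$, some $\sigma$ with
$\vert\sigma\vert\geqslant\lambda m$ satisfies
$$
\Vert U_\sigma\Vert\leqslant
c\left(\sqrt\lambda\,\Vert U\Vert+\frac{\Vert U\Vert_{\HS}}{\sqrt m}\right).
$$
\end{theoB}

With a barrier argument, Youssef \cite[Theorem 4.1]{Y} allowed
$1/m\leqslant\lambda<1$, with $c=\sqrt{2/(1-\lambda)}$. Finer estimates
of this kind come from interlacing polynomials \cite{R}, so the interest
of the next statement lies in its proof.

\begin{theo}\label{KTnew}
For every $n\times m$ matrix $U$ and every $\lambda\in(0,1]$, there is
a set $\sigma$ with $\vert\sigma\vert\geqslant\lambda m$ and
$$
\Vert U_\sigma\Vert\leqslant
\sqrt\lambda\,\Vert U\Vert+\frac{\Vert U\Vert_{\HS}}{\sqrt m}.
$$
\end{theo}

\begin{proof}
We may assume $\Vert U\Vert=1$. Put
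$$
h=\frac{\Vert U\Vert_{\HS}^2}{m},\qquad
u=\left(\sqrt\lambda+\sqrt h\right)^2,\qquad \tau=\sqrt{\lambda u},
$$
so that $u-\tau=\sqrt{hu}$. If $u\geqslant1$, take all the columns.
Otherwise, among the sets $\sigma$ for which
$H=uI-U_\sigma^tU_\sigma$ is positive definite, choose one which
maximizes $\det(H/\tau)$. Then $\Vert U_\sigma\Vert\leqslant\sqrt u$.
Let $k=\vert\sigma\vert$ and $M=U_\sigma H^{-1}U_\sigma^t$.

As in Section 2, deleting a column shows that
$(H^{-1})_{ii}\leqslant1/\tau$, whence
$$
\Tr M=u\Tr H^{-1}-k\leqslant k\,\frac{u-\tau}{\tau}=k\sqrt{h/\lambda}.
$$
Appending a column $Ue_j$, $j\notin\sigma$, shows that the Schur
complement $u-(Ue_j)^t(I+M)Ue_j$ is at most $\tau$. Summing over these
$j$,
$$
(m-k)\sqrt{hu}\leqslant
\Tr\left(U^t(I+M)U\right)-\Tr\left(U_\sigma^t(I+M)U_\sigma\right).
$$
The first trace is at most $mh+\Tr M$. With $G=U_\sigma^tU_\sigma$, the
second is $\Tr\left(GH^{-1}(H+G)\right)=u\Tr M$. Therefore
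$$
(m-k)\sqrt{hu}\leqslant mh+(1-u)k\sqrt{h/\lambda}.
$$
Multiplying by $\sqrt{\lambda/h}$ and using
$\sqrt u-\sqrt h=\sqrt\lambda$, we get
$$
\lambda m\leqslant k\left(\sqrt{\lambda u}+1-u\right)\leqslant k,
$$
where the last inequality holds because $\lambda\leqslant u$.
\end{proof}

\end{document}
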